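\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\J{\mathcal{J}}
\def\P{\mathcal{P}}

\begin{document}
\title[Willmore graphs without radial symmetry]{The Graphic Willmore Surface Equation on a Disk without Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the half sphere is extremal among all Willmore graphs over a disk of radius $\rho$: a solution exceeds its largest boundary value by at most $\sqrt{\rho^2-r^2}$, and equality at one point characterizes the half sphere. A comparison principle with spherical caps contains the theorem of Chen and Li on radial solutions. For a solution on a punctured disk that has a limit at the center, we prove that the graph either closes up as a $C^{1,\alpha}$ surface or is tangent to one of a discrete family of cones. No bound on the slope or the energy is assumed. All of these cones occur. As a consequence, the curvature estimate of Heinz fails for Willmore graphs, although we show that it holds when the boundary values are constant.
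\end{abstract}
\maketitle

\section{Introduction}

An immersed surface in $\R^3$ is called Willmore if its mean curvature $H=\kappa_1+\kappa_2$ satisfies
\begin{equation}\label{W}
LH=0,\qquad L=\Delta_g+|A^\circ|^2 .
\end{equation}
Here $A^\circ$ is the trace-free part of the second fundamental form $A$, so that $|A^\circ|^2=\frac12H^2-2K$. For the graph of a function $u(x)$, $x\in\R^2$, put $v=\sqrt{1+|Du|^2}$ and $H=\operatorname{div}(Du/v)$. By \cite{DD}, equation \eqref{W} becomes
\begin{equation}\label{G}
\operatorname{div}\left(\frac1v\left(\Big(I-\frac{Du\otimes Du}{v^2}\Big)D(vH)-\frac12H^2Du\right)\right)=0 .
\end{equation}
We write $r=|x|$ and $D(\rho)=\{r<\rho\}$.

Chen and Li \cite{CLi} proved that a smooth radial solution of \eqref{G} on $D(\rho)$ is constant or describes part of a half sphere. Their theorem has a global consequence, that entire radial solutions are constant. It also has local consequences: $|u(r)-u(\rho)|\le\sqrt{\rho^2-r^2}$ and $|H(0)|\le2/\rho$.

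The global statement is now understood without symmetry. Entire Willmore graphs were shown to be planes for finite energy in \cite{CLa,LS1}, for bounded slope by Chen, Lamm, Li and Wu \cite{CLLW}, and in general by Luo and L.~Sun \cite{LS2}. The local estimates of height and curvature known to us depend on the energy \cite{DGR} or on the slope \cite{CLLW}. This paper removes the symmetry from the local statement without introducing either kind of bound.

For $|\alpha|\le\pi/2$, let $s_\alpha$ be the function on $\overline{D(\rho)}$ that vanishes on the boundary and whose graph is the spherical cap meeting the horizontal plane at the signed angle $\alpha$. Thus $s_0=0$ and $s_{\pm\pi/2}=\pm\sqrt{\rho^2-r^2}$. For $|\alpha|<\pi/2$ this cap has $vH=-2\rho^{-1}\tan\alpha$ on the boundary.

\begin{thm}\label{T1}
Let $\Omega\subset D(\rho)$ be a domain, and let $u\in C^0(\overline\Omega)$ be a smooth solution of \eqref{G} in $\Omega$.
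\begin{enumerate}
\item In $\Omega$ we have
$$\min_{\partial\Omega}u-\sqrt{\rho^2-r^2}\ \le\ u\ \le\ \max_{\partial\Omega}u+\sqrt{\rho^2-r^2}.$$
Equality at one point of $\Omega$ implies that $\Omega=D(\rho)$ and that the graph is a half sphere.
\item Let $\Omega=D(\rho)$ and $|\alpha|<\pi/2$. If $u\le c$ on $\partial\Omega$ and $\liminf_{r\to\rho}vH\ge-2\rho^{-1}\tan\alpha$, then either $u<c+s_\alpha$ in $\Omega$ or $u\equiv c+s_\alpha$. In particular, if $u$ and $vH$ have constant boundary values, the graph is a flat disk or a spherical cap.
\item If $u$ is constant on $\partial\Omega$, then the graph has area at most $3|\Omega|$, and $|A|(x)\le C/\operatorname{dist}(x,\partial\Omega)$ with an absolute constant $C$.
\end{enumerate}
\end{thm}

For a radial solution, $u$ and $vH$ are constant on every circle about the origin. So (2) contains \cite[Theorem 1.1]{CLi}, and it uses the symmetry on one circle only. Part (1) requires no information on derivatives at the boundary, although the equation has order four.

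The proof rests on the function $\psi=2/v+uH$. It solves $L\psi=0$, as observed by Rigoli (see \cite{RS,BJ,CLLW,LS2}). On a graph $\psi+iH$ omits the closed negative real axis. Its argument is therefore a bounded solution of a second order equation, and it is constant on spheres. This lets us compare the graph with spheres, which is done in Section \ref{smooth}.

In Section \ref{singular} we allow a singularity at the origin. Chen and Li showed that a radial solution which is $C^1$ there, or has finite energy, is smooth or describes part of an inverted catenoid. Without symmetry a second kind of singularity appears. For each integer $m\ge2$ there is a cone $\mathcal C_m$ over a closed elastic curve of $S^2$, one of the Willmore cones studied by Wu \cite{Wu}. It is the graph of a continuous function $U_m$, homogeneous of degree one, which alternates in sign on $2m$ equal sectors. Along the $2m$ rays between the sectors its tangent planes are vertical. See Section \ref{models} for formulas.

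\begin{thm}\label{T2}
Let $u$ be a smooth solution of \eqref{G} on $D(\rho)\setminus\{0\}$ that has a limit $u_0\in[-\infty,\infty]$ at the origin. Such a limit exists whenever $\liminf_{t\to0}\operatorname{osc}_{\{r=t\}}u=0$. Then $u_0$ is finite, and with $P_0=(0,0,u_0)$ exactly one of the following holds.
\begin{enumerate}
\item Near $P_0$ the closure of the graph is an embedded $C^{1,\alpha}$ surface, and $|A|\le C_\alpha|X-P_0|^{\alpha-1}$, for every $\alpha\in(0,1)$.
\item There are $m\ge2$ and a rotation $O$ of $\R^2$ such that $u(x)=u_0+U_m(Ox)+o(r)$. The dilations of the graph about $P_0$ converge smoothly to this cone away from its vertex.
\end{enumerate}
In case \textup{(2)} the slope is unbounded and the Willmore energy is infinite near the origin.
\end{thm}

\begin{cor}\label{C3}
\begin{enumerate}
\item The graph of any radial solution of \eqref{G} on $D(\rho)\setminus\{0\}$ lies in a plane, a sphere or an inverted catenoid.
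\item A solution on $\R^2\setminus\{0\}$ that has a limit at the origin and bounded slope near infinity is affine.
\end{enumerate}
\end{cor}

The functions $U_m$ are not smooth on the punctured plane, so it is not obvious that case (2) of Theorem \ref{T2} occurs. In Section \ref{examples} we show that it does.

\begin{thm}\label{T4}
\begin{enumerate}
\item For every $m\ge2$ there is a smooth solution of \eqref{G} on a punctured disk with $u=U_m+o(r)$ as $r\to0$. There is also one outside a disk, of infinite Willmore energy, with $u=U_m+o(r)$ as $r\to\infty$.
\item There are smooth solutions $u_j$ on $\overline{D(1)}$ with $\sup|u_j|\to0$, $Du_j(0)\to0$ and $|H_j(0)|\to\infty$.
\end{enumerate}
\end{thm}

Thus the Bernstein theorem of \cite{LS2} has no local form like the estimate of Heinz \cite{He} for minimal graphs, and the constant in \cite[Theorem 1.1]{CLLW} must depend on the slope. The removability theorem of Bers \cite{Be} also fails. Moreover, constant boundary values in Theorem \ref{T1}(3) cannot be relaxed to small oscillation. We have not determined the best constant $C$ there, nor whether the limit assumed in Theorem \ref{T2} always exists.

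For surfaces that need not be graphs, Palmer \cite{Pa} proved that a Willmore disk meeting a plane at a constant angle along a circle is flat or spherical. Bergner and Jakob \cite{BJ} proved that a Willmore graph with $H=0$ on the boundary is minimal. Point singularities with $A\in L^2$ were analyzed by Kuwert and Sch\"atzle \cite{KS}, and ends with $|X||A|$ small by Li and Yin \cite{LY}. The main work in Theorem \ref{T2} is to obtain a curvature bound when none is assumed.

\section{Smooth solutions}\label{smooth}

Let $X$ be an immersion with unit normal $n$, so that $\Delta X=Hn$. We write $h=X\cdot e_3$ and $\nu=n\cdot e_3$, and $\pi$ denotes the projection onto $\R^2$. On a graph $h=u$, $\nu=1/v$ and $vH=g^{ij}u_{ij}$. For $e\in\R^3$ set
$$\psi_e=2\,n\cdot e+H\,X\cdot e,\qquad \psi=\psi_{e_3}=2\nu+hH,\qquad J=H\nabla\psi-\psi\nabla H .$$
From $\Delta n=-|A|^2n-\nabla H$ we obtain, on any surface,
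\begin{equation}\label{Lpsi}
L\psi_e=(X\cdot e)\,LH .
\end{equation}
So on a Willmore surface $L\psi_e=0$ and $\operatorname{div}J=0$.

We use the following standard facts (see \cite[Lemma 3.1]{CLLW} and \cite[Section 2]{LS2}). Willmore surfaces are real analytic. A bound for $|A|$ on an intrinsic ball bounds all derivatives of $A$ on a smaller ball. Hence pointed sequences with locally bounded curvature subconverge smoothly to a connected immersed Willmore surface, whose compact subsets embed into the approximating surfaces.

Call a connected Willmore surface \emph{$L$-positive} if $Lf=0$ has a positive solution on it. By the strong maximum principle, a nontrivial solution $f\ge0$ suffices. By Harnack's inequality, the property passes to limits. For complete $g$ the next lemma is well known; compare \cite[Theorem A.4]{LM}.

\begin{lem}\label{liouville}
Let $S$ be $L$-positive with $\nu\ge0$. Suppose that $g$ is complete, or that $X\ne0$ and $|X|^{-2}g$ is complete. Then $S$ lies in a plane.
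\end{lem}

\begin{proof}
By \cite[Corollary 3]{FS}, for a complete conformal metric on the unit disk and a function $P\ge0$, the equation $\Delta f-2Kf+Pf=0$ has no positive solution. For $g$ the equation $Lf=0$ has this form with $P=H^2/2$. The metric $|X|^{-2}g$ has curvature $|X|^2(K+Hp+2p^2)$, where $p=X\cdot n/|X|^2$. For this metric the equation has the same form with
$$P=|X|^2\big(\tfrac12H^2+2Hp+4p^2\big)\ge0 .$$
So the universal cover of $S$ is conformally a plane or a sphere. The positive superharmonic function $f$ is then constant, and $A^\circ=0$. If $S$ lay in a sphere, it would cover all of it except possibly one point, contrary to $\nu\ge0$.
\end{proof}

Define $\Theta(u,\varphi)=\arg(2+u\varphi+i\varphi)\in(-\pi,\pi)$. Then
\begin{equation}\label{mono}
\partial_\varphi\Theta=\frac{2}{|2+u\varphi+i\varphi|^2}>0,\qquad
\partial_u\Theta=\frac{-\varphi^2}{|2+u\varphi+i\varphi|^2}\le0 .
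\end{equation}
On a Willmore graph let $\theta=\Theta(u,vH)=\arg(\psi+iH)$. Since $(\psi^2+H^2)\nabla\theta=-J$, we have
\begin{equation}\label{theta}
\operatorname{div}\big((\psi^2+H^2)\nabla\theta\big)=0,\qquad \psi^2+H^2>0 .
\end{equation}
Hence $\theta$ obeys the strong maximum principle. On a sphere, $\psi/H$ is the height of the center. It follows that $\theta\equiv-\alpha$ for $u=s_\alpha$ when $\rho=1$.

\begin{lem}\label{compare}
Let $\rho=1$ and $|\alpha|\le\pi/2$, and let $u$ be as in Theorem \ref{T1}. If $u\le s_\alpha$ on $\partial\Omega$ and $\liminf\theta\ge-\alpha$ at $\partial\Omega$, then $u<s_\alpha$ in $\Omega$ or $u\equiv s_\alpha$.
\end{lem}

\begin{proof}
By \eqref{theta}, $\theta\ge-\alpha$ in $\Omega$. If $u<s_\alpha$ fails, then $u-s_\alpha$ attains a maximum $t\ge0$ at some $x_0\in\Omega$. There $Du=Ds_\alpha$ and $D^2u\le D^2s_\alpha$. So $vH\le\varphi_0$ at $x_0$, where $\varphi_0$ is the value of $vH$ for $s_\alpha$. By \eqref{mono},
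$$\theta(x_0)\le\Theta(s_\alpha(x_0)+t,\varphi_0)\le\Theta(s_\alpha(x_0),\varphi_0)=-\alpha .$$
Therefore $\theta\equiv-\alpha$, and $t=0$ unless $\alpha=0$. Both $u$ and $s_\alpha+t$ now solve
$$(\cos\alpha+u\sin\alpha)\,g^{ij}u_{ij}=-2\sin\alpha ,$$
and the first factor is positive at $x_0$. By Hopf's maximum principle and analyticity, $u\equiv s_\alpha+t$. The boundary condition gives $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may take $\rho=1$. Since $-u$ is also a solution, only upper bounds need proof.

(1) Normalize $\max_{\partial\Omega}u=0$. Where $u\le\delta$, \eqref{mono} gives $\theta>\Theta(\delta,-\infty)=-\frac\pi2-\arctan\delta$. So Lemma \ref{compare} applies with $\alpha=\pi/2$. If $u\equiv s_{\pi/2}$, then $s_{\pi/2}=0$ on $\partial\Omega$, and $\Omega=D(1)$.

(2) Normalize $c=0$. By \eqref{mono}, $\liminf\theta\ge\Theta(0,-2\tan\alpha)=-\alpha$ at the boundary, and Lemma \ref{compare} applies.

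(3) Let $u=0$ on $\partial\Omega$. The argument in (1), applied to $\pm u$, gives $|\theta|\le\pi/2$. That is, $\psi\ge0$, or $-uH\le2/v$. Testing $H=\operatorname{div}(Du/v)$ with $\operatorname{sgn}(u)(|u|-\delta)_+$ and letting $\delta\to0$, we get $\int|Du|^2/v\le\int2/v$. Thus $\int v\le3\int1/v\le3|\Omega|$.

The graph is $L$-positive: we may use $\psi$, unless $\psi\equiv0$, in which case $H$ has no zeros. Suppose the curvature estimate fails along a sequence of solutions. On suitable disks $B$ compactly contained in their domains, the maximum of $|A|\operatorname{dist}(\cdot,\partial B)$ then tends to infinity. Rescaling by $|A|$ at the maximum points produces a complete $L$-positive limit with $\nu\ge0$ and $|A|=1$ at one point. This contradicts Lemma \ref{liouville}.
\end{proof}

\section{Solutions with a point singularity}\label{singular}

\subsection{Elastic cylinders and cones}\label{models}
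Let $\kappa''+\frac12\kappa^3=0$ with $\kappa(0)=0$ and $\kappa'(0)=1$. The cylinder over the free elastica is
$$\mathcal E=\Big\{\Big(\int_0^s\tfrac12\kappa^2,\ y,\ -\kappa(s)\Big):s,y\in\R\Big\}.$$
It has $H=\kappa$, $\nu=\kappa^2/2$ and $\psi=0$, and it projects homeomorphically onto $\R^2$. A \emph{copy} of $\mathcal E$ is its image under a dilation, a translation and a rotation about $e_3$. The word \emph{nodal} always refers to $H$. The nodal lines of $\mathcal E$ are parallel, and we denote their spacing by $d_0$.

For the cones, fix $\beta>0$ and let instead
\begin{equation}\label{kappa}
\kappa''+\kappa+\tfrac12\kappa^3=0,\qquad\kappa(0)=0,\quad\kappa'(0)=\beta/2 .
\end{equation}
Then $4\kappa'^2+4\kappa^2+\kappa^4=\beta^2$. If $\ell$ is the first positive zero of $\kappa$, then $\kappa$ is odd about $0$ and even about $\ell/2$. Let $\gamma$ be a unit speed curve in $S^2$ with $\gamma''=-\gamma+\kappa n$, where $n=\gamma\times\gamma'$. The cone $X=e^\tau\gamma(s)$ has $H=e^{-\tau}\kappa$ and
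$$L=e^{-2\tau}L_0,\qquad L_0=\partial_\tau^2+\partial_s^2+\tfrac12\kappa^2 ,$$
so it is Willmore. The unit vector $(\kappa^2n-2\kappa'\gamma'-2\kappa\gamma)/\beta$ is constant, and we rotate it to $e_3$. Then
\begin{equation}\label{cone}
\nu=\kappa^2/\beta,\qquad h=-2e^\tau\kappa/\beta,\qquad\psi=0 .
\end{equation}
The polar angle of $\pi\gamma$ has derivative $\beta\kappa^2/(\beta^2-4\kappa^2)$. Its increment over $[0,\ell]$ is positive and continuous in $\beta$. As $\beta\to\infty$ the increment tends to $0$, because $\kappa^2\le\beta$ and $\ell\to0$. As $\beta\to0$ its lower limit is at least $\pi$, because the points $\gamma(0)$ and $\gamma(\ell)$ of the equator become antipodal. So it takes every value in $(0,\pi)$. We obtain $\mathcal C_m$ when the increment is $\pi/m$. The proof of Lemma \ref{classify} will show that this determines the cone up to rotation about $e_3$.

\subsection{Blow-up limits}
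We now assume that $u\to u_0\in[-\infty,\infty]$ at the origin. After scaling, $\rho>1$. Let $\Sigma$ be the graph over $\{0<r\le1\}$. Where $H\neq0$, put $z=\psi/H=u+2\nu/H$, so that $J=H^2\nabla z$. This function is also used in \cite{CLLW}. Let
$$N=\{H>0,\ z<u_0\}\cup\{H<0,\ z>u_0\}.$$

\begin{lem}\label{flux}
For all real $a<b$,
$$\int_{N\cap\{a<z<b\}}\frac{|J|^2}{H^2}\,d\mu\le(b-a)\int_{\partial\Sigma}|J| .$$
Moreover, a nodal domain that does not meet $\partial\Sigma$ does not meet $N$.
\end{lem}

\begin{proof}
Let $a<b<u_0$. Put $f=\min\{b-a,(b-z)_+\}$ on $\{H>0\}$ and $f=0$ elsewhere. On $\{H>0\}$ we have $z>u$, and $z\to+\infty$ at the nodal set. So $f$ vanishes near the origin and near the nodal set, and it is Lipschitz. Since $\operatorname{div}J=0$,
$$\int_{\{H>0,\ a<z<b\}}\frac{|J|^2}{H^2}=-\int_\Sigma J\cdot\nabla f\le(b-a)\int_{\partial\Sigma}|J| .$$
The set $\{H<0\}$ is treated in the same way when $u_0<a<b$. Splitting the interval at $u_0$ gives the inequality.

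If a nodal domain misses $\partial\Sigma$, we restrict $f$ to it and find $J=0$ on its intersection with $N$. If this intersection were nonempty, then $J\equiv0$ by analyticity. Then $\theta$ would be a nonzero constant, and the nodal domain would be all of $\Sigma$.
\end{proof}

A \emph{blow-up limit} is a connected smooth limit $S$, not necessarily complete, of pieces of $\Sigma_j=\lambda_j(\Sigma-P_j)$, where $\lambda_j\to\infty$ and $P_j\in\R^3$. It satisfies $\nu\ge0$.

\begin{lem}\label{alternative}
If a blow-up limit $S$ is not $L$-positive, then $H$ changes sign on $S$, and for some constant $c$,
\begin{equation}\label{hyp}
2\nu+(h-c)H=0 .
\end{equation}
\end{lem}

\begin{proof}
If $H\not\equiv0$ has one sign, then $S$ is $L$-positive. If $H\equiv0$, then $L\nu=0$; either $\nu>0$, or $\nu\equiv0$ and $S$ is planar. So $H$ changes sign.

Suppose $J\not\equiv0$ on $S$. Pass to a subsequence with $\lambda_j(u_0-P_j\cdot e_3)\to c'\in[-\infty,\infty]$. A compact subset of $\{H>0,\ z<c'\}\cup\{H<0,\ z>c'\}\subset S$ corresponds to subsets of $N$ on which $z$ has oscillation $O(1/\lambda_j)$. The integral in Lemma \ref{flux} is scale invariant, so $J=0$ on this compact set. By analyticity, the two open sets are empty. As $H$ changes sign, $c'$ is finite and $\psi-c'H\ge0$. This solution is nontrivial because $J\not\equiv0$, so $S$ is $L$-positive, a contradiction. Hence $J\equiv0$ and $\psi=cH$.
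\end{proof}

Equation \eqref{hyp} says that $S$ is minimal in the hyperbolic half spaces on both sides of $\{h=c\}$, as for the surfaces of Babich and Bobenko \cite{BB}. The condition $\nu\ge0$ makes such surfaces rigid.

\begin{lem}\label{lines}
Let $S$ be a connected Willmore surface with $\nu\ge0$ and $H\not\equiv0$ that satisfies \eqref{hyp}. Then its nodal set is $Z=\{h=c\}$, with $\nabla H\ne0$ on $Z$ and $\nu>0$ off $Z$. The set $Z$ consists of straight segments, and $S$ is locally invariant under the half turn about each of them. The map $\pi|_S$ is a local homeomorphism, and it is injective if $S$ is a blow-up limit.
\end{lem}

\begin{proof}
Take $c=0$. On $Z=\{h=0\}$ we have $\nu=0$, so $|\nabla h|=1$. Since $hH\le0$, $H$ vanishes on $Z$. The strong maximum principle and Hopf's lemma for \eqref{W} give $H\ne0$ off $Z$ and $\nabla H\ne0$ on $Z$. Thus $\nu>0$ off $Z$. On $Z$ the function $\nu$ is minimal, so $A\nabla h=-\nabla\nu=0$, and with $H=0$ this gives $A=0$. Hence $n$ is constant and horizontal along each component of $Z$, and the component is straight.

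Near $Z$, after a horizontal motion, $S$ is a graph $x_1=w(x_2,x_3)$ with $w=w_3=w_{33}=0$ and $w_{333}\ne0$ on $\{x_3=0\}$. So $w$ is strictly monotone in $x_3$, and $\pi$ is a local homeomorphism. The analytic solutions $w(x_2,x_3)$ and $-w(x_2,-x_3)$ of \eqref{G} have the same Cauchy data, so they agree.

If $\pi$ were not injective, two points with $\nu>0$ would have the same image. This is impossible for a limit of graphs.
\end{proof}

By degree theory, for such a blow-up limit every compact subset of $\pi(S)$ lies in $\pi(\Sigma_j)$ for large $j$.

\begin{lem}\label{classify}
Let $S$ be a nonplanar blow-up limit.
\begin{enumerate}
\item[(a)] If $S$ is complete with bounded curvature, it is a copy of $\mathcal E$.
\item[(b)] Let $u_0=0$ and $P_j=0$. If $|X|^{-2}g$ is complete and $|X||A|$ is bounded on $S$, then $S$ is some $\mathcal C_m$ rotated about $e_3$.
\end{enumerate}
\end{lem}

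\begin{proof}
By Lemmas \ref{liouville} and \ref{alternative}, Lemma \ref{lines} applies. The components of $Z$ are complete lines or, in case (b), rays from the origin. Their projections are disjoint, and in case (b) they miss $0$.

If $Z$ contains a complete line, let $S_0$ be a component of $S\setminus Z$ adjacent to it; in case (b) choose it on the side away from the origin. Otherwise let $S_0$ be any component. The boundary $Z_0$ of $S_0$ in $S$ then consists of one or two parallel lines, or of one or two rays. After a reflection, $S_0$ is the graph of $c+U$, where
\begin{equation}\label{U}
U>0,\qquad g^{ij}U_{ij}=-2/U .
\end{equation}

\emph{Step 1: $S_0\cup Z_0$ is closed in $\R^3$, respectively in $\R^3\setminus\{0\}$.} Let $Q_i\in S_0$ converge in that space, and let $S'$ be a pointed limit of $(S,Q_i)$. It satisfies \eqref{hyp}. If $H\not\equiv0$ on $S'$, then $\pi|_{S'}$ is a local homeomorphism, so small intrinsic balls about the $Q_i$ have projections with a common point. By injectivity the balls have a common point, and the $Q_i$ subconverge in $S$. If $H\equiv0$ on $S'$, then $\nu\equiv0$ and $S'$ covers a vertical plane, possibly punctured. Moving down in $S'$ to height $c$, we find points in a compact part of $Z_0$ at which $\nabla H\to0$. This contradicts Lemma \ref{lines}.

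\emph{Step 2: the domain of $U$.} By Step 1, $S_0$ is a properly embedded minimal surface in the hyperbolic space $\{h>c\}$, with ideal boundary in $\overline{Z_0}\cup\{\infty\}$. Comparison with totally geodesic half spheres shows that $\pi(S_0)$ lies in the convex hull of $\pi(\overline{Z_0})$. The interior $B$ of this hull is therefore a strip, or a sector of angle less than $\pi$.

Suppose $Q_i\in S_0$ and $h(Q_i)\to\infty$. A pointed limit at $Q_i$ is complete, has $\nu\ge0$, and is minimal by \eqref{hyp}. So it is a plane. In the strip case this plane is vertical and parallel to $Z_0$. We claim that $\pi(Q_i)$ cannot be bounded. In the sector case no plane lies above $\overline B$. In the strip case the line below the plane would miss $\pi(S)$, since $S$ is the graph of a continuous function. But $\pi(S)$ is connected and contains both edges of the strip.

So $U$ is bounded on bounded sets. With Step 1, we conclude that $\pi(S_0)=B$ and that $U$ extends continuously by $0$ to $\partial B$.

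\emph{Step 3: the strip.} Let $B=\{|x_1|<a\}$. Then $U$ is bounded. Otherwise we choose the $Q_i$ above at maxima of $U$ on segments $\{x_2=\text{const}\}$. There $n\cdot e_1=0$, whereas the limit plane has normal $\pm e_1$.

Let $V(x_1)$ be the solution of \eqref{U} on $B$ with zero boundary values given by a copy of $\mathcal E$. Put $V_t(x_1)=tV(x_1/t)$ for $t>1$. If $\sup(U-V_t)>\eta>0$, then for small $\delta>0$ the function $U-V_t-\delta\sqrt{1+x_2^2}$ has an interior maximum, at which $U\ge V_t+\eta$. At that point \eqref{U} gives $-2/U\le-2/V_t+O(\delta)$, which is false for small $\delta$. Hence $U\le V$. The same argument applies to $V-U$, because the derivatives of $V$ are bounded on $\{V\ge\eta\}$. Thus $U=V$. This contradicts the decay in (b). In case (a), analyticity and completeness show that $S$ is a copy of $\mathcal E$.

\emph{Step 4: the sector.} Here $c=0$. Section \ref{models} provides a piece of a cone $S_1$ that is also the graph of a solution of \eqref{U} on $B$ with zero boundary values. We use the dilation argument of \cite{HL}. Invert about a point of the ideal plane on the ray opposite to the bisector of $B$. Then $B$ becomes a bounded convex lens, and we put the origin inside it. Dilations by $t\ne1$ are hyperbolic isometries that move the boundary of the lens off itself. Starting from very large or very small $t$, the maximum principle gives $tS_1\cap S_0=\emptyset$ for all $t\ne1$. Every ray from the origin into the half space meets $S_1$, so $S_0\subset S_1$. By analyticity and completeness, $S$ is the whole cone. Since $\pi|_S$ is injective, the angle of $B$ is $\pi/m$ with $m\ge2$.
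\end{proof}

\subsection{The curvature estimate}
We have to exclude limits that are copies of $\mathcal E$. As in \cite{LS2}, we use a scale that involves $\nabla H$. Set
$$k=\big(\tfrac14H^4+|\nabla H|^2\big)^{1/4},\qquad\sigma=|A|+k .$$
On $\mathcal E$ we have $k\equiv1$ and $\sigma\le1+\sqrt2$.

We also use Bryant's quartic differential. Let $Y=(2n+HX,\ H,\ 2n\cdot X+\frac12H|X|^2)$, with values in $\R^3\times\R\times\R$ equipped with the form $|Y_1|^2-2Y_2Y_3$. In a conformal coordinate $w$, the differential $\Q=\langle Y_{ww},Y_{ww}\rangle\,dw^4$ is invariant under similarities, and it is holomorphic on Willmore surfaces \cite{Br}. On $\mathcal E$ take $w=s+iy$. Then $Y_{yy}=(0,0,H)$, $Y_{sy}=(H'e_2,0,H'y)$ and $Y_{ss}=-Y_{yy}-\frac12H^2Y$. These give $\Q=-\frac1{16}(H^4+4H'^2)\,dw^4=-\frac14dw^4$.

Fix a large $R$ and then a small $\varepsilon$. We call a point $x$ \emph{good} if $k(x)>0$ and the following holds. After moving $x$ to $0$ and dilating by $k(x)$, the surface contains a normal graph of $C^6$ norm less than $\varepsilon$ over the part above $D(R)$ of a copy of $\mathcal E$ with $k=1$. The \emph{patch} of $x$ is the part of the surface above the disk of radius $R/(2k(x))$ about $x$. By degree theory this disk lies in the domain, and the patch lies in the normal graph. On a patch, and on any limit of patches, the following hold.
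\begin{enumerate}
\item[(G1)] $k=(1+O(\varepsilon))k(x)$ and $\sigma\le3k$.
\item[(G2)] The nodal arcs are regular and, at scale $1/k$, are $O(\varepsilon)$-close in $C^1$ to parallel lines with spacing $d_0/k$.
\item[(G3)] The patch is not $L$-positive.
\item[(G4)] There is a line field, $O(\varepsilon)$-close to the direction of these lines, whose unit vectors $T$ satisfy $\Q(T)=-\frac14(1+O(\varepsilon))k^4<0$. These line fields agree on overlapping patches.
\end{enumerate}
For (G3), a cutoff $\eta$ at scale $R$ on $\mathcal E$ has $\int|\nabla\eta|^2=O(1)$, while $\int|A^\circ|^2\eta^2$ is of order $R^2$.

\begin{lem}\label{pencil}
Let $\Sigma_j=\lambda_j(\Sigma-P_j)$, $\lambda_j\to\infty$, be graphs whose domains exhaust $\Omega=\R^2$ or $\Omega=\R^2\setminus\{0\}$. Let $M>0$ be a continuous function on $\Omega$. Assume that in each compact subset of $\Omega$, for large $j$, all points with $\sigma\ge M$ are good. Suppose $x_j\to x_0\in\Omega$ and $k(x_j)\to k_0>2M(x_0)$.

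Then, along a subsequence, there is either a pencil of parallel lines, for which we put $\omega=k_0$, or a pencil of lines through a point $q$, for which we put $\omega(x)=k_0|x_0-q|/|x-q|$, with the following properties. Let $W$ be the component of $\{2M<\omega<\infty\}\subset\Omega$ containing $x_0$.
\begin{enumerate}
\item On each compact subset of $W$, for large $j$, all points are good and $0.9\,\omega\le k\le1.1\,\omega$. The projected nodal sets converge to equally spaced members of the pencil.
\item If $q\in\Omega$, then $W$ does not contain a punctured neighborhood of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
The patches of the $x_j$ subconverge to a blow-up limit. By (G3) and Lemmas \ref{alternative} and \ref{lines}, its nodal arcs are straight. The local symmetry about such a segment continues analytically, since the patch and its image are normal graphs over the same copy of $\mathcal E$. So the half turn exchanges the two neighboring segments. The projected segments are therefore parallel at equal distances $d$, or concurrent at a point $q$ at equal angles $\phi$.

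By (G2), on any limit patch whose nodal segments have this pencil and this spacing, $k$ equals $d_0/d$, respectively $d_0/(\phi|x-q|)$, up to a factor $1+O(\varepsilon)$. Hence $k=(1+O(\varepsilon))\omega$ on it. In particular $k>M$ at its points above $W$, so these points are good for large $j$. Their patches share consecutive nodal segments with the previous patch, so in the limit they have the same pencil and the same spacing. Thus the errors do not accumulate. Each patch has radius at least $R/(3\omega)$, and finitely many steps cover any compact subset of $W$. This proves (1).

Suppose (2) fails. Take a small disk about $q$ in $\Omega$ with boundary in $W$. Above it $\Sigma_j$ is a disk, and the line field of (G4) is transverse to its boundary. In a conformal coordinate, $T$ winds once along the boundary while $\Q(T)<0$. So the coefficient of $\Q$ has winding number $-4$, contrary to the argument principle.
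\end{proof}

The point selection in the next proof follows Perelman \cite[\S12.1]{Pe}.

\begin{lem}\label{good}
There is $\Lambda$ such that every point of $\Sigma$ with $r<1/\Lambda$ and $r\sigma\ge\Lambda$ is good.
\end{lem}

\begin{proof}
Otherwise there are points $x_j\to0$ that are not good, with $R_j=|x_j|\sigma(x_j)/4\to\infty$. Start from $y=x_j$. Whenever possible, replace $y$ by a point within distance $R_j/\sigma(y)$ that is not good and has $\sigma\ge2\sigma(y)$. The total displacement is at most $|x_j|/2$, so the process stops at some $y_j$. Center the surface at the point above $y_j$ and dilate by $\sigma(y_j)$. The first hypothesis of Lemma \ref{pencil} then holds with $\Omega=\R^2$ and $M=2$.

Suppose that, along a subsequence, $\sigma=30$ at a bounded sequence of points. These points are good and have $10\le k\le30$. For a concurrent pencil, $W$ would be a disk punctured at $q$, which is excluded. So the pencil is parallel, $W=\R^2$, and $y_j$ is good, a contradiction.

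Hence $\sigma\le30$ on every compact set for large $j$. The limit is complete and nonplanar with bounded curvature. By Lemma \ref{classify}(a), $y_j$ is again good for large $j$.
\end{proof}

\begin{prop}\label{base}
The function $r\sigma$ is bounded on $\Sigma$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{good} and (G1), the continuous function $F(t)=\max_{r=t}rk$ is unbounded near $0$. We may take $\Lambda$ as large as we like.

\emph{Step 1: $rk\to\infty$ as $r\to0$.} Consider points $x_j\to0$ with $3\Lambda\le rk\le12\Lambda$. Dilate by $1/|x_j|$ and apply Lemma \ref{pencil} with $\Omega=\R^2\setminus\{0\}$ and $M=\Lambda/r$. A center $q\neq0$ is impossible, because the sets $\{x\neq q:|x|>a|x-q|\}$, $a>0$, are connected and surround $q$. Two types remain.
\begin{itemize}
\item \emph{Radial type:} $q=0$, $W=\Omega$ and $\omega=k_0/r$.
\item \emph{Parallel type:} $W\supset\{r\ge1\}$ and $\omega=k_0$.
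\end{itemize}
In both cases $rk\le1.1\,k_0$ on the whole circle through $x_j$.

By compactness, for every small $t$ with $3\Lambda\le F(t)\le12\Lambda$, the nodal set above $\{t\le r\le2t\}$ is close to a pencil of one of these types. The types are incompatible on overlapping annuli, so the type is locally constant in $t$.

Suppose $F\le3\Lambda$ at arbitrarily small radii. Then there are arbitrarily small $t'<t$ with $F(t')=12\Lambda$, $F(t)=3\Lambda$ and $3\Lambda\le F\le12\Lambda$ in between. If $t'$ were of parallel type, then $F(at')\ge10\Lambda a$ for $1\le a\le2$, which contradicts this choice. So all radii in $[t',t]$ are of radial type. The nodal curves cross the corresponding circles transversally, so the number of zeros of $H$ on these circles is constant. But this number is $(1+O(\varepsilon))2\pi F/d_0$, a contradiction.

As $\Lambda$ is arbitrary, $F\to\infty$. If $rk\le3\Lambda$ at points tending to $0$, then $rk=3\Lambda$ somewhere on the same circles, and $F\le4\Lambda$ on them. This is impossible, and Step 1 follows.

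\emph{Step 2.} All points near $0$ are now good. So $\Q$ has no zeros there, and the flat metric $|\Q|^{1/2}$ is comparable to $k^2g$. By Step 1 this metric is complete at the puncture, and loops that surround the puncture and tend to it have lengths tending to infinity. By the theorems of Huber and Osserman \cite[\S9]{Os}, a complete flat annular end is conformally a punctured disk, and a zero-free holomorphic differential defining its metric has at most a pole there. Thus $\Q=(a+O(w))w^{-p}dw^4$ with $a\ne0$, and the lengths of the loops force $p\ge5$.

On the universal cover of a small punctured neighborhood put $\xi=a'w^{1-p/4}$. This is a covering map onto a set $\{|\xi|>R_0\}$. By (G4) we can choose $a'$ so that $\Q=-\frac14(1+o(1))d\xi^4$ and all nodal curves make an angle less than $\pi/8$ with the imaginary axis. Patches have bounded diameter in $\xi$.

Lift the simply connected region $\{\operatorname{Re}\xi>2R_0-|\operatorname{Im}\xi|\}$. A nodal curve that passes near a large positive real point stays in this region, and is a graph over the whole imaginary axis. Choose two such curves so far apart that a patch lies between them. The components of $\{H\neq0\}$ between the curves project onto whole nodal domains of $\Sigma$, which miss $\partial\Sigma$. By Lemma \ref{flux} the patch does not meet $N$. Since $H$ takes both signs on it, $u_0$ is finite and $\psi-u_0H\ge0$ on the patch. This solution is positive on the nodal set, contrary to (G3).
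\end{proof}

\begin{cor}\label{decay}
The limit $u_0$ is finite, and $|X-P_0|\,\sigma$ is bounded on $\Sigma$.
\end{cor}

\begin{proof}
Let $d=\min\{1,|X-P_0|\}$ if $u_0$ is finite, and $d=1$ otherwise. Intrinsic balls of radius $d/2$ about points with small $r$ are relatively compact. If $d\sigma$ were unbounded, point selection in these balls would give a complete nonplanar blow-up limit of bounded curvature, with dilation factors $\sigma(x_j)$. It is a copy of $\mathcal E$, so the rescaled domains exhaust $\R^2$. But by Proposition \ref{base} the rescaled punctures stay bounded. Hence $d\sigma$ is bounded.

If $u_0$ were infinite, $|A|$ would thus be bounded. Intrinsic disks of a fixed radius with $|h|\to\infty$ would then lie in arbitrarily thin tubes about the vertical axis, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C3}}
We use the following remark twice. Let $a>0$, and let $e\ge0$ be bounded and continuous on $(0,\delta]$, but not $O(t^a)$. Then there are $t_j\to0$ with
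\begin{equation}\label{select}
e(t_j)>0,\qquad e(t)\le e(t_j)\max\{t/t_j,\,t_j/t\}^a\quad(0<t\le\delta).
\end{equation}
Indeed, choose $t_j'$ with $e(t_j')(t_j')^{-a}\to\infty$, and let $t_j$ maximize $e(t)\exp(-a|\log(t/t_j')|)$.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that the oscillation of $u$ tends to zero on circles of radii $r_j\downarrow0$. Along a subsequence the values on these circles converge in $[-\infty,\infty]$. Theorem \ref{T1}(1), applied on the annuli between consecutive circles, shows that $u$ has the same limit.

By Corollary \ref{decay} we may take $u_0=0$. By Lemma \ref{classify}(b), each pointed limit of $\lambda_j\Sigma$ in $\R^3\setminus\{0\}$ is planar or a rotated $\mathcal C_m$. In the second case it is the limit of all of $\lambda_j\Sigma$ above compact annuli. So the bounded continuous function $\max_{r=t}r|A|$ has only countably many limit values as $t\to0$: zero, and one positive value for each $m$. Its limit values form an interval, so it converges. Therefore either all limits are planar and $|X||A|\to0$, or all limits are cones.

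\emph{The planar case.} Near the origin $\nabla^2|X|^2\ge g$, so the downward gradient flow of $|X|^2$ contracts lengths. Consider the component of $\Sigma\cap\{|X|<\delta\}$ that contains the puncture. A critical point would attract this whole component, which is impossible since $\inf|X|=0$ on it. So there is no critical point. It follows that $\Sigma\cap\{|X|=t\}$ is a single closed curve for small $t$, and that all limit planes pass through the origin. These curves are simple, so after rescaling they subconverge to great circles with multiplicity one.

Fix $\alpha\in(0,1)$ and let $e(t)=\max_{|X|=t}|X||A|$. Suppose $e$ is not $O(t^\alpha)$, and take $t_j$ as in \eqref{select}. Choose orthonormal coordinates $(y,y_3)$, depending on $j$, with the $y_3$-axis normal to $\Sigma/t_j$ at one point of $\{|X|=1\}$. Above annuli exhausting $\R^2\setminus\{0\}$, the surface $\Sigma/t_j$ is a graph $y_3=c_j+e(t_j)w_j(y)$, where $c_j\to0$ and $w_j$ vanishes to first order at the chosen point. By \eqref{select} and elliptic estimates, the $w_j$ subconverge smoothly to a nonaffine biharmonic function $w$ with
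$$|y||D^2w|\le\max\{|y|,1/|y|\}^\alpha .$$
Separation of variables shows that $w=(b\cdot y)\log|y|$, with $b\in\R^2$, up to an affine function.

For $e',e''\in\R^3$ the field $\psi_{e'}\nabla\psi_{e''}-\psi_{e''}\nabla\psi_{e'}$ is divergence free. Its flux through $\{|X|=t\}$ is scale invariant and tends to zero with $t$, so it vanishes. Take $e'$ and $e''$ along the $y_3$-axis and the $y_i$-axis, divide by $e(t_j)$ and pass to the limit. We get
$$0=\int_{|y|=1}\partial_{|y|}\big(y_i\Delta w-2\partial_iw\big)=-4\pi b_i .$$
So $w$ is affine, a contradiction. Hence $|A|\le C_\alpha|X|^{\alpha-1}$. By integration, $n$ has a limit $n_0$ at the origin, and near the origin $\Sigma$ is a graph over a punctured domain in $n_0^\perp$ with Hessian $O(|y|^{\alpha-1})$. This is case (1).

\emph{The conical case.} Small circles are crossed transversally by $2m$ almost radial nodal curves, so $m$ is the same for all limits. It remains to show that the limit cone does not rotate.

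The function $\psi$ is scale invariant and vanishes on the cones, so $e(t)=\max_{r=t}|\psi|$ is bounded. We claim that $e(t)=O(t^{1/2})$. Otherwise, by \eqref{select}, $\psi/e(t_j)$ subconverges on some $\mathcal C_m$ to a solution $\Psi\not\equiv0$ of $L_0\Psi=0$ with $|\Psi|\le Ce^{|\tau|/2}$. Since $\psi=2\nu>0$ on nodal curves, $\Psi\ge0$ on the rays $s\in\ell\mathbb Z$.

Consider $-\partial_s^2-\frac12\kappa^2$. By \eqref{kappa}, its first Dirichlet eigenvalue on $(0,\ell)$ is $1$. On even $\ell$-periodic functions its first eigenvalue is negative, with a positive eigenfunction. Its other eigenfunctions in this class have at least two zeros in $(0,\ell)$, so their eigenvalues exceed $1$.

Average $\Psi$ under the maps $s\mapsto\pm s+i\ell$, $i\in\mathbb Z$. By the growth bound, only the first mode of the average survives. Its coefficient is a trigonometric function of $\tau$ with mean zero. It is also nonnegative, so it vanishes. Hence $\Psi=0$ on all the rays. Expanding in Dirichlet eigenfunctions between consecutive rays and using the growth bound again, we find $\Psi\equiv0$. This proves the claim.

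So $\nu=O(r^{1/2})$ on the nodal curves. As $\nu>0$ and $|\nabla^2\nu|\le Cr^{-2}$, it follows that $|\nabla\nu|=O(r^{-3/4})$ on them. Where $H=0$ we have $2|\nabla\nu|^2=|A|^2(1-\nu^2)$. Thus $|A|$ is integrable along each nodal curve, and $n$ converges along it. This fixes the nodal rays of the limit cone, and hence the cone. This is case (2). The last assertion holds because on $\mathcal C_m$ the function $\nu$ has zeros and $H\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
(1) A radial solution falls under case (1) of Theorem \ref{T2}, and by symmetry its tangent plane at $P_0$ is horizontal. So $u\in C^1(D(\rho))$, and the classification in \cite[Theorem 1.2]{CLi} applies. When the logarithmic term there is absent, the uniqueness statement \cite[Lemma 3.2]{CLi} gives a plane or a sphere.

(2) By Theorem \ref{T2} we may take $u_0=0$. By \cite[Theorem 1.1]{CLLW}, a solution with $|Du|\le M$ on a disk of radius $t$ satisfies $|D^2u|\le C(M)/t$ on the concentric disk of radius $t/2$. Hence $\int_{r=t}|J|=O(1/t)$ as $t\to\infty$. Lemma \ref{flux}, with outer circle $\{r=t\}$, now gives $J=0$ on $N$. So either $H$ has no zeros, or $N=\emptyset$ and $\psi\ge0$ is nontrivial. In both cases the graph is $L$-positive. It is complete for $|X|^{-2}g$, and Lemma \ref{liouville} applies.
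\end{proof}

\section{Solutions with a conical singularity}\label{examples}

We perturb $\mathcal C_m$ so that $\psi$ becomes positive along all nodal rays. This removes the vertical tangent planes. Consider the surfaces
$$X_f=e^\tau\big(\gamma(s)+f(s,\tau)\,n(s)\big),\qquad s\in\R/2m\ell\mathbb Z .$$
The quantity $\mathcal W(f)=e^{3\tau}LH$ is a smooth function of $s$ and of the derivatives of $f$ up to order four, and $\mathcal W(0)=0$. Its linearization $\J$ at $0$ has principal part $(\partial_\tau^2+\partial_s^2)^2$ and coefficients independent of $\tau$.

For normal speed $\varphi=e^\tau f$ we have $\delta H=\Delta\varphi+|A|^2\varphi$, $\delta n=-\nabla\varphi$ and $\delta h=\nu\varphi$. With \eqref{cone} this gives
$$\delta\psi=-\frac2\beta\,\P f,\qquad \P f=\kappa\big(f_{\tau\tau}+f_{ss}+(\tfrac12\kappa^2-1)f\big)-2\kappa'f_s .$$
Linearizing \eqref{Lpsi} at the cone, where $\psi=0$, we obtain
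\begin{equation}\label{factor}
L_0\P=\kappa\J .
\end{equation}
The analogous identity on $\mathcal E$ appears in \cite[Section 3]{LS2}. By \eqref{factor}, $\J$ commutes with $s\mapsto-s$ and with $s\mapsto\ell-s$.

\begin{lem}\label{jacobi}
Let $\lambda\in\R$, and let $\lambda^2>0$ be a Neumann eigenvalue of $-\partial_s^2-\frac12\kappa^2$ on $[0,\ell/2]$. Extend its eigenfunction to an even $\ell$-periodic function $b$ with $b(0)=1$. Then there is a function $f_1$, equal to $e^{\lambda\tau}$ times a polynomial in $\tau$ with $2\ell$-periodic coefficients, such that
$$\J f_1=0,\qquad \P f_1=-\beta e^{\lambda\tau}b(s).$$
\end{lem}

\begin{proof}
For $\zeta\in\mathbb C$ let $p_\zeta(s)$ and $q_\zeta(s)$ be the odd solutions of the ordinary differential equation $\J(e^{\zeta\tau}\,\cdot\,)=0$ whose first and third derivatives at $0$ are $(1,0)$ and $(0,1)$, respectively. Let $b_\zeta$ be the even solution of $L_0(e^{\zeta\tau}b_\zeta)=0$ with $b_\zeta(0)=1$, so that $b_\lambda=b$. All three are entire in $\zeta$. By \eqref{factor}, parity and evaluation at $s=0$,
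$$\P(e^{\zeta\tau}p_\zeta)=-\beta e^{\zeta\tau}b_\zeta,\qquad \P(e^{\zeta\tau}q_\zeta)=0 .$$
The second equation reads $(q_\zeta'/\kappa^2)'=(1-\zeta^2-\frac12\kappa^2)\,q_\zeta/\kappa^2$. For large imaginary $\zeta$ it gives $q_\zeta'>0$ on $(0,\ell/2]$. So $q'_\zeta(\ell/2)$ does not vanish identically in $\zeta$, and we may define
$$f_1=\operatorname*{Res}_{\zeta=\lambda}\ \frac{e^{\zeta\tau}}{\zeta-\lambda}\Big(p_\zeta-\frac{p_\zeta'(\ell/2)}{q_\zeta'(\ell/2)}\,q_\zeta\Big).$$
This function is real, is odd in $s$, and satisfies both equations. On $\{s=\ell/2\}$ we have $\partial_sf_1=0$, and $0=\partial_s\P f_1=\kappa\,\partial_s^3f_1$. By uniqueness for the analytic Cauchy problem, $f_1$ is even about $\ell/2$. Hence it is $2\ell$-periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Take $\lambda>0$ and $f_1$ from Lemma \ref{jacobi}. On a cylinder with compact cross section, a translation invariant elliptic operator of order four is an isomorphism $e^{\mu\tau}W^{8,2}\to e^{\mu\tau}W^{4,2}$ for all $\mu$ outside a discrete set \cite[\S2]{LMc}. Choose such a $\mu\in(\lambda,2\lambda)$ for $\J$.

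Let $\chi(\tau)$ be a cutoff equal to $1$ for $\tau\le-1$ and to $0$ for $\tau\ge0$. The map $\mathcal W-\J$ vanishes to second order at $0$, and $W^{4,2}$ is an algebra. Since $0<\lambda<\mu<2\lambda$, the map
$$f_2\longmapsto-\J^{-1}\big(\chi(\tau+T)\,(\mathcal W-\J)(f_1+f_2)\big)$$
is a contraction of the unit ball of $e^{\mu\tau}W^{8,2}$ for large $T$. Let $f_2$ be its fixed point and $f=f_1+f_2$. Then $X_f$ is a smooth Willmore surface for $\tau<-T-1$.

We check that $\nu>0$ when $-\tau$ is large. Choose $l$ so that $f=O(\eta)$ in $C^6$, where $\eta=|\tau|^le^{\lambda\tau}$. On $X_f$ we have
$$\nu=\kappa^2/\beta+O(\eta)\ \text{ in }C^2,\qquad \psi=2e^{\lambda\tau}b(s)+O(e^{\mu\tau}).$$
So $\nu>0$ outside fixed small neighborhoods of the points $s=i\ell$, $i\in\mathbb Z$. In each such neighborhood $\nu(\cdot,\tau)$ is strictly convex and takes its minimum at some $s=i\ell+O(\eta)$. There $e^{-\tau}h$ and $e^\tau H$ are both $O(\eta)$, and $b=1+o(1)$. At the minimum, therefore,
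$$2\nu=\psi-hH=2e^{\lambda\tau}(1+o(1))+O(\eta^2)>0 .$$

Thus $\pi\circ X_f$ is a local diffeomorphism, and $|\pi X_f|$ is comparable to $e^\tau$. Above a small punctured disk it is proper, hence a covering. Its degree is that of $\pi\gamma$, which is one. So $X_f$ is the graph of a smooth solution $u$ there. Since $f\to0$, its dilations converge smoothly to $\mathcal C_m$, and $u=U_m+o(r)$.

For the exterior solution, take $\lambda<0$ and $\mu\in(2\lambda,\lambda)$, and work at $\tau\to+\infty$. The energy is infinite because the energy of each dyadic annulus tends to a positive constant.

(2) Let $u$ be the solution on a punctured disk, and let $a\in\R^2$ have length $2$ and the direction of $\pi\gamma(\ell/2)$. For small $t$, the function $t^{-1}u(t(a+x))$ solves \eqref{G} on $\overline{D(1)}$. As $t\to0$ it converges to $U_m(a+x)$ uniformly, and smoothly near $x=0$.

As $m\to\infty$ we have $\beta\to\infty$ and $\kappa(\ell/2)^2/\beta\to1$. By \eqref{cone}, $U_m\to0$ locally uniformly, while above $a$ we have $\nu\to1$ and $|H|\to\infty$. A diagonal sequence has the required properties.
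\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} M. Babich and A. Bobenko, \emph{Willmore tori with umbilic lines and minimal surfaces in hyperbolic space}, Duke Math. J. 72 (1993).
\bibitem{BJ} M. Bergner and R. Jakob, \emph{Sufficient conditions for Willmore immersions in $\R^3$ to be minimal surfaces}, Ann. Global Anal. Geom. 45 (2014).
\bibitem{Be} L. Bers, \emph{Isolated singularities of minimal surfaces}, Ann. of Math. 53 (1951).
\bibitem{Br} R. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. 20 (1984).
\bibitem{CLa} J. Chen and T. Lamm, \emph{A Bernstein type theorem for entire Willmore graphs}, J. Geom. Anal. 23 (2013).
\bibitem{CLLW} J. Chen, T. Lamm, Y. Li and Y. Wu, \emph{A Bernstein theorem for Willmore graphs}, arXiv:2612.20967.
\bibitem{CLi} J. Chen and Y. Li, \emph{Radially symmetric solutions to the graphic Willmore surface equation}, arXiv:1410.5547.
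\bibitem{DD} K. Deckelnick and G. Dziuk, \emph{Error analysis of a finite element method for the Willmore flow of graphs}, Interfaces Free Bound. 8 (2006).
\bibitem{DGR} K. Deckelnick, H.-Ch. Grunau and M. R\"oger, \emph{Minimising a relaxed Willmore functional for graphs subject to boundary conditions}, Interfaces Free Bound. 19 (2017).
\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. 88 (1987).
\bibitem{He} E. Heinz, \emph{\"Uber die L\"osungen der Minimalfl\"achengleichung}, Nachr. Akad. Wiss. G\"ottingen (1952).
\bibitem{KS} E. Kuwert and R. Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. 160 (2004).
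\bibitem{LM} T. Lamm and J. Metzger, \emph{Minimizers of the Willmore functional with a small area constraint}, arXiv:1201.1887.
\bibitem{LY} Y. Li and H. Yin, \emph{On the ends of Willmore surfaces with curvature decay}, arXiv:2606.01534.
\bibitem{LMc} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem{LS1} Y. Luo and J. Sun, \emph{A remark on a Bernstein type theorem for entire Willmore graphs in $\R^3$}, arXiv:1110.3221.
\bibitem{LS2} Y. Luo and L. Sun, \emph{Every entire Willmore graph in $\R^3$ is a plane}, arXiv:2612.27126.
\bibitem{Os} R. Osserman, \emph{A Survey of Minimal Surfaces}, Dover, 1986.
\bibitem{Pa} B. Palmer, \emph{Uniqueness theorems for Willmore surfaces with fixed and free boundaries}, Indiana Univ. Math. J. 49 (2000).
\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
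\bibitem{RS} M. Rigoli and I. Salavessa, \emph{Willmore submanifolds of the M\"obius space and a Bernstein-type theorem}, Manuscripta Math. 81 (1993).
\bibitem{Wu} Y. Wu, \emph{Classification of Willmore surfaces with vanishing Gaussian curvature}, arXiv:2210.15992.
\end{thebibliography}

\end{document}
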